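\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{prop*}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}

\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}
\title[Conformal holonomy of closed manifolds]{The undecidability of conformal holonomy\\ on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all sufficiently large $p$ and $q$, no algorithm decides whether a subalgebra of $\so(p+1,q+1)$ is the conformal holonomy algebra of a closed manifold. Neither the algebras which occur nor those which do not can be recursively enumerated, even among abelian algebras which occur locally. This follows from a universality theorem. To any linear system of differential equations on a sphere, with homogeneous polynomial coefficients, we associate an algebra which occurs on a closed manifold if and only if the system has enough global solutions.
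\end{abstract}

\maketitle

\section{Introduction}\label{1}
The holonomy of a conformal manifold of signature $(p,q)$ is the holonomy of its standard tractor connection, so its Lie algebra is a subalgebra of $\so(p+1,q+1)$. Reductions of this holonomy describe special conformal geometries. A fixed vector corresponds to an Einstein metric on a dense open subset \cite{BEG}. \v Cap and Gover \cite{CG} proved that unitary holonomy locally characterises the Fefferman spaces of CR manifolds. They also showed, as did Leitner \cite{Leitner}, that the full unitary algebra never occurs. Such results raise the question of which algebras do occur. In definite signature it was answered by Armstrong \cite{Armstrong}.

There has just been substantial progress on the local form of this question. Hammerl \cite{Hammerl} established a conformal analogue of Berger's criterion in all signatures. He proved that it is sufficient for irreducible algebras and in Lorentzian signature, and he gave local real analytic realisations in these cases. In Riemannian geometry the local classification has a global counterpart, the construction of closed manifolds with special holonomy, see \cite{Joyce}. Since the Fefferman space of a closed CR manifold is closed, there are many closed conformal manifolds with reduced holonomy. One would therefore like to have a list of the algebras which occur on closed manifolds, or at least a criterion for recognising them.

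In this article we show that in general signature there is no effective list or criterion of this kind. The reason is that the problem contains the global existence problem for linear differential equations. Let $\Sigma$ be any linear system of differential equations on a sphere with homogeneous polynomial coefficients. We construct an abelian algebra $\h_\Sigma$ which is the holonomy algebra of a closed conformal manifold if and only if $\Sigma$ has enough smooth solutions on the whole sphere, see Theorem \ref{2.7}. For a single unknown function, ``enough'' means one non--zero solution. By contrast, local solutions suffice to realise $\h_\Sigma$ on an open manifold.

The mechanism depends on the canonical tractor. For the algebras we use, the curvature is a tensor field on a vector space. A restriction on its values, combined with the Bianchi identities, gives differential equations with constant coefficients. The tractor curvature also annihilates the canonical tractor, which appears here as the position vector, and this produces variable coefficients. Finally, the algebra can be made so rigid that on a closed manifold the independent variables have to run over a whole sphere.

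Some ingredients are known. Our metrics are generalised pp--waves, and ambient metrics of pp--waves were studied by Leistner and Nurowski \cite{LN}. Passing to a closed quotient by a weighted dilation is the device used by Frances \cite{Frances} for his counterexamples to the pseudo--Riemannian Lichnerowicz conjecture. The encoding of Diophantine equations by linear differential equations goes back to Adler \cite{Adler} and to Denef and Lipshitz \cite{DL}.

In the last section we combine Theorem \ref{2.7} with the negative solution of Hilbert's tenth problem. For any recursively enumerable set $A$ of positive integers we find a pencil of algebras $\h_k$, $k>0$, all of which occur locally, such that $\h_k$ occurs on a closed manifold exactly for $k\in A$. We also find an algebra which occurs on a closed smooth manifold but on no closed real analytic one. Our algebras are reducible and require $p$ and $q$ to be large. The results do not settle the global problem in Lorentzian signature or for irreducible algebras.

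We use the conformal tractor calculus of \cite{BEG}, with tractor metric $h$, canonical tractor $X$ and curvature $\Om$. Conformal manifolds are connected, and smooth unless stated otherwise. Holonomy algebras are considered up to conjugation in $O(p+1,q+1)$.

\section{A characterisation of globally solvable systems}\label{2}

\subsection{Null holonomy and curvature fields}\label{2.1}
Let $E$ be a real vector space with linear coordinates $\xi^A$, and let $\eta_A$ be the dual coordinates on $E^*$. For $p,q\geq\dim E-1$ we model the tractor bundle on
$$
\mathbb V=E\oplus E^*\oplus F,\qquad |(\xi,\eta,\varphi)|^2=2\xi^A\eta_A+|\varphi|^2,
$$
where $F$ is a pseudo--Euclidean space of the appropriate signature. Elements of $\La^2E^*\subset\La^2\mathbb V=\so(\mathbb V)$ map $E$ to $E^*$ and annihilate $E^*\oplus F$. Hence any linear subspace of $\La^2E^*$ is an abelian subalgebra.

A \textit{curvature field} is a smooth tensor field $R_{ABCD}$ on an open subset of $E$ which has the symmetries of a Riemann tensor and satisfies
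$$
\pa_{[A}R_{BC]DG}=0,\qquad \xi^AR_{ABCD}=0.
$$
Contracting the first equation with $\xi^A$ and using the second, we see that the components of $R$ are homogeneous of degree $-2$. We also view $R$ as a closed two--form with values in $\La^2E^*$. The \textit{span} of $R$ is the subspace of $\La^2E^*$ spanned by all its values at all points.

Suppose that $M$ is a simply connected conformal manifold whose holonomy algebra lies in $\La^2E^*$. The basis $d\xi^A$ of $E^*$ extends to parallel tractors $I^A$, which are isotropic and mutually orthogonal. Let $\Q\to M$ be the ray bundle of metrics in the conformal class. We view the densities $h(I^A,X)$ as functions on $\Q$, homogeneous of degree one. They are the components of a map $\xi:\Q\to E$. Recall from \cite{BEG} that $h(I,X)$ is non--zero on a dense open subset for any non--zero parallel tractor $I$.

\begin{prop*}
On the subset $\{\xi\neq0\}$ the map $\xi$ is a submersion. Locally on this subset there is a unique curvature field $R$ such that
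$$
\Om=\textstyle\sum_{C<D}\xi^*\big(R(\,\cdot\,,\,\cdot\,,\pa_C,\pa_D)\big)\,I^C\wedge I^D .
$$
The holonomy algebra of $M$ is the sum of the spans of these curvature fields.
\end{prop*}
\begin{proof}
We may work on a subset where $\xi^0\neq0$. In the scale $\xi^0$ the metric is Ricci flat, since $I^0$ is isotropic. For the other indices $a$ put $x^a=\xi^a/\xi^0$. As $I^a$ is parallel and orthogonal to $I^0$, the tractor $I^a-x^aI^0$ lies in the middle slot, where it equals $dx^a$. Moreover, the $dx^a$ are parallel for the Levi--Civita connection. They are linearly independent because the $I^A$ are, so $\xi$ is a submersion.

The Cotton tensor vanishes, so $\Om$ is the Riemann tensor placed in the middle slot. Its values therefore lie in the second exterior power of the span of the $dx^a$. By pair symmetry the Riemann tensor has the form $R_{abcd}\,dx^a\otimes dx^b\otimes dx^c\otimes dx^d$. By the differential Bianchi identity the $R_{abcd}$ are locally functions of the $x^a$.

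Now regard $x^a=\xi^a/\xi^0$ as functions on $E$ and put
$$
R=(\xi^0)^2R_{abcd}\,dx^a\otimes dx^b\otimes dx^c\otimes dx^d.
$$
This tensor has the symmetries of a Riemann tensor and is annihilated by the position vector. The formula for $\Om$ follows from $\xi^0dx^c=d\xi^c-x^cd\xi^0$. The Bianchi identity for $\Om$ then shows that $R$ is closed. Uniqueness holds since $\xi$ is a submersion. The last statement follows from the Ambrose--Singer theorem, because the $I^A$ are parallel and $\{\xi\neq 0\}$ is dense.
\end{proof}

In particular, the components $R_{ABCD}$ are well defined functions on $\{\xi\neq0\}\subset\Q$.

\subsection{Constructing closed manifolds}\label{2.2}
For a symmetric tensor field $H=H_{AB}$ on an open subset of $E$, we define a one--form $\om^H$ and a two--form $R^H$ with values in $\La^2E^*$ by
$$
\om^H_{CD}=(\pa_CH_{DB}-\pa_DH_{CB})\,d\xi^B,\qquad R^H=d\om^H.
$$
If $y$ is one of the coordinates, and $S$ is a symmetric tensor which involves neither $y$ nor $dy$, then
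\begin{equation}\label{yS}
\om^{yS}=\textstyle\sum_AS(\pa_A,\,\cdot\,)\otimes(dy\wedge d\xi^A)+y\,\om^S.
\end{equation}

\begin{prop*}
Let $U\subset E\setminus\{0\}$ be a connected open cone. Let $H$ be a symmetric tensor field on $U$ whose components are homogeneous of degree zero and satisfy $\xi^AH_{AB}=0$.

\noindent
(1) The span of $R^H$ is the holonomy algebra of a conformal manifold of signature $(p,q)$.

\noindent
(2) Suppose that $E=B\oplus B'$ and $U=(B\setminus\{0\})\times B'$, where $\dim B\geq3$ and $B'\neq0$. Give the coordinates on $B$ weight zero. Suppose that the coordinates on $B'$ can be given weights in an interval $(0,\kappa)$ such that the tensor $H$ is weighted homogeneous of weight $\kappa$. Then the manifold can be chosen diffeomorphic to a product of a circle and two spheres.

In both cases the conformal structure is real analytic if $H$ is.
\end{prop*}
\begin{proof}
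(1) On $U\times E^*\times F$ consider the metric
$$
\tilde g=2\,d\xi^Ad\eta_A+|d\varphi|^2+H_{AB}(\xi)\,d\xi^Ad\xi^B .
$$
Its non--zero Christoffel symbols have an upper $\eta$--index and two lower $\xi$--indices. Hence the $d\xi^A$ are parallel and the curvature is linear in $H$. It is a non--zero constant multiple of $R^H$. Since the $d\xi^A$ are isotropic and mutually orthogonal, $\tilde g$ is Ricci flat.

The Euler field $T$ satisfies $\mathcal L_T\tilde g=2\tilde g$. Because $\xi^AH_{AB}=0$, its dual one--form is $\frac12d(2\xi^A\eta_A+|\varphi|^2)$. Thus $\tilde\nabla T=\operatorname{id}$, and $\tilde g$ is a Ricci flat ambient metric for the conformal structure which it induces on
$$
M^\circ=\Q/\R_+,\qquad \Q=\{2\xi^A\eta_A+|\varphi|^2=0\}.
$$
By \cite{confamb}, the Levi--Civita connection of such a metric, restricted to $\Q$, is the pullback of the normal standard tractor connection. As $\xi:\Q\to U$ is a surjective submersion, the Ambrose--Singer theorem gives the claim.

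(2) Let $w_A$ be the weight of $\xi^A$. Define $\delta$ by multiplying $\xi^A$ by $2^{w_A}$, $\eta_A$ by $2^{\kappa-w_A}$, and $\varphi$ by $2^{\kappa/2}$. Then $\delta^*\tilde g=2^\kappa\tilde g$ and $\delta$ preserves $T$. So $\delta$ induces a conformal transformation of $M^\circ$.

Write $\xi=(x,\zeta)\in B\oplus B'$ and identify $M^\circ$ with $\Q\cap\{|x|=1\}$. Solving the equation of $\Q$ for the component of $\eta$ along $x$ identifies $M^\circ$ with a vector bundle over the unit sphere of $B$. This bundle is the sum of the cotangent bundle and a trivial bundle of positive rank, so it is trivial. The map $\delta$ acts on its fibres by a diagonal expansion. Removing the zero section and factoring by $\delta$, we obtain a product of a circle and two spheres. Neither step changes the span of the curvature, and hence neither changes the holonomy algebra.
\end{proof}

\subsection{A consequence of compactness}\label{2.3}
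For the converse we need to know where the curvature field of a closed manifold is defined. This is the only place where compactness is used in that direction.

Let $E=B\oplus B'$ with $\dim B\geq3$, and fix a Euclidean structure on $B$. Let $M$ be a conformal manifold with holonomy algebra in $\La^2E^*$. We apply \ref{2.1} to its universal covering, and we write $x:\Q\to B$ for the $B$--component of $\xi$.

\begin{lem*}
Suppose that $M$ is closed and that its full holonomy group acts on $B^*\subset E^*$ by scalars. Let $f$ be a smooth function on a connected component of $\{x\neq0\}\subset\Q$ which is locally a function of $x$. Then $f$ is the pullback of a smooth function defined on all of $B\setminus\{0\}$.
\end{lem*}
\begin{proof}
By assumption, $B^*$ defines a parallel subbundle of the tractor bundle of $M$, on which $\so(B)$ acts by parallel endomorphisms. This subbundle is totally isotropic, so each of its endomorphisms extends locally to an adjoint tractor. By a partition of unity, each element of $\so(B)$ extends to an adjoint tractor $\mathbf a$ defined on all of $M$.

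The map $v\mapsto\nabla_vX$ identifies each tangent space of the ray bundle with $X^\perp$. Hence $\mathbf aX$ defines a vector field $V$ on the ray bundle of $M$. It is $\R_+$--invariant and therefore complete, since $M$ is closed. Its lift to $\Q$ is complete as well. For $I\in B^*$ we have
$$
V\big(h(I,X)\big)=h(I,\mathbf aX)=-h(\mathbf aI,X).
$$
Thus every infinitesimal rotation of $B$ has a complete lift along $x$. The generator of the $\R_+$--action is a complete lift of the Euler field.

These fields span the tangent spaces of $B\setminus\{0\}$. Composing the flows of their lifts shows that $x$ is a locally trivial fibration over $B\setminus\{0\}$. The base is simply connected, so on each component of the total space the fibres are connected, and $f$ descends.
\end{proof}

\subsection{Polynomial systems}\label{2.4}
Let $a=(a^1,\dots,a^m)$ be the coordinates on $\R^m$, $m\geq2$. Consider a finite system $\Sigma$ of equations
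$$
\sum_{\alpha\in\mathcal A_i}c_\alpha\,a^{\gamma_\alpha}\pa^{\beta_\alpha}u_{j(\alpha)}=0
$$
for finitely many real functions $u_j$. Here the $\mathcal A_i$ are disjoint non--empty finite sets, the $c_\alpha$ are non--zero real numbers, and $\beta_\alpha,\gamma_\alpha$ are multi--indices. The same monomial may occur several times.

We call $\Sigma$ a \textit{polynomial system} on $S^{m-1}$ if $|\gamma_\alpha|-|\beta_\alpha|$ is constant on each $\mathcal A_i$, and the operators on the left commute with multiplication by $|a|^2$. These operators then commute with all smooth functions of $|a|$, so they restrict to the spheres centred at the origin. By homogeneity the restrictions to different spheres are equivalent. Any system built from rotation fields and polynomial coefficients is of this type, provided the coefficients in each equation are homogeneous of one degree.

A family of solutions on an open subset of $S^{m-1}$ is \textit{full} if there is no non--trivial relation $\sum_j\lambda_ju_j=0$, with constant $\lambda_j$, which holds for all its members. Any full family contains a finite full family.

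We first rewrite $\Sigma$ in terms of two kinds of elementary equations. Let $B=\R^{m+3}$ have the coordinates $x=(r,s,w,a^1,\dots,a^m)$. Fix $d\geq1$ such that $d\geq|\beta_\alpha|$ for all $\alpha$. Introduce further variables $\tau_1,\dots,\tau_d$, and a separate variable $\tau_\alpha$ for each $\alpha$. The elementary equations, for unknown functions $v,v',v_\mu$, have the forms
$$
\text{(M)}\quad r\,v'=b\,v,\qquad\qquad
\text{(D)}\quad\textstyle\sum_\mu c_\mu\,\pa_{b_\mu}v_\mu=0,
$$
where $b$ and the $b_\mu$ are among the variables $a$ and $\tau$.

For each $\alpha$ we form a chain of new unknowns, starting from $u_{j(\alpha)}$. Each step passes from an unknown $v$ to a new one $v'$. With $l=|\beta_\alpha|$, the steps are as follows.
\begin{itemize}
\item First impose $rv'=bv$ for $b=\tau_\alpha,\tau_{l+1},\dots,\tau_d$ in turn.
\item Then, for $k=1,\dots,l$, impose $\pa_{\tau_k}v'-\pa_bv=0$, where $\pa_b$ is the $k$th factor of $\pa^{\beta_\alpha}$.
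\item Finally impose $rv'=bv$, where $b$ runs through the factors of $a^{\gamma_\alpha}$.
\end{itemize}
Let $v_\alpha$ be the last unknown of the chain. The system $\hat\Sigma$ consists of all these equations, the equations $\pa_\tau u_j=0$ for all $j$ and all variables $\tau$, and the \textit{final equations}
$$
\textstyle\sum_{\alpha\in\mathcal A_i}c_\alpha\,\pa_{\tau_\alpha}v_\alpha=0 .
$$
Put $\epsilon_\alpha=1+d+|\gamma_\alpha|-|\beta_\alpha|$. This is constant on each $\mathcal A_i$, and we write $\epsilon$ for its maximum.

\begin{lem*}
On subsets where $r\neq0$ we have:

\noindent
(1) For any solution of $\hat\Sigma$, which may depend on additional parameters, the functions $u_j$ solve $\Sigma$.

\noindent
(2) Given arbitrary functions $u_j(x)$, define the chains by $v'=bv/r$ and $v'=\tau_k\pa_bv$, respectively. Then
$$
v_\alpha=\tau_\alpha\tau_1\cdots\tau_d\;r^{-\epsilon_\alpha}a^{\gamma_\alpha}\pa^{\beta_\alpha}u_{j(\alpha)},
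$$
and all equations of $\hat\Sigma$ other than the final ones hold. The final equations hold if the $u_j$ solve $\Sigma$.
\end{lem*}
\begin{proof}
Part (2) is immediate. For (1), the equations of the chain give
$$
\pa_{\tau_1}\cdots\pa_{\tau_l}v_\alpha=\tau_\alpha\tau_{l+1}\cdots\tau_d\;r^{-\epsilon_\alpha}a^{\gamma_\alpha}\pa^{\beta_\alpha}u_{j(\alpha)}.
$$
Since the $u_j$ are independent of the variables $\tau$, the claim follows by applying $\pa_{\tau_1}\cdots\pa_{\tau_d}$ to the final equations.
\end{proof}

We call the functions in (2) the \textit{standard extension} of $(u_j)$. We will use it for functions $u_j$ which are homogeneous of degree $-3$ and divisible by $r^\epsilon$. Its members are then smooth across $r=0$ and homogeneous of degree $-3$ in $(x,\tau)$.

\subsection{The algebra associated to a system}\label{2.5}
For each summand $c_\mu\pa_{b_\mu}v_\mu$ of each equation of type (D) in $\hat\Sigma$, introduce a new variable $t_\mu$. Different equations receive different variables. Let $E'$ be the space with coordinates $(x,\tau,t)$. For a coordinate $b\neq r$ on $E'$ put
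$$
\nu_b=r\,db-b\,dr.
$$
These one--forms annihilate the position vector, and they are linearly independent where $r\neq0$. We write $\nu\odot\nu'=\nu\otimes\nu'+\nu'\otimes\nu$.

Let $\mathcal G$ consist of the equations $e$ of $\hat\Sigma$, together with the pairs $(v,b)$ such that $v$ occurs on either side of an equation of type (M) with the variable $b$. To a standard extension we associate symmetric tensors $S_g$ on $E'$, for $g\in\mathcal G$, by
\begin{align*}
S_{v,b}&=v\;\nu_b\odot\nu_s,\\
S_e&=v\;\nu_b\otimes\nu_b&&\text{if $e$ is }rv'=bv,\\
S_e&=\textstyle\sum_\mu c_\mu v_\mu\;\nu_{t_\mu}\odot\nu_s&&\text{if $e$ is }\textstyle\sum_\mu c_\mu\pa_{b_\mu}v_\mu=0.
\end{align*}
Their components are homogeneous of degree $-1$.

Introduce a variable $y_g$ for each $g\in\mathcal G$, and put $H_1=\sum_gy_gS_g$. Using \eqref{yS} and the equations of type (M), we get
\begin{equation}\label{H1}
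\om^{H_1}=\sum_\sigma\theta_\sigma\otimes\sigma+\sum_gy_g\,\om^{S_g}.
\end{equation}
Here $\sigma$ runs through the following constant two--forms, and $\theta_\sigma$ is as indicated:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
\sigma&\theta_\sigma\\\hline
\sigma_v=\sum dy_{v,b}\wedge db+\sum c_\mu\,dy_e\wedge dt_\mu& r\,v\,\nu_s\\
\sigma_{v,b}=dy_{v,b}\wedge ds+\sum' dy_e\wedge db-\sum'' dy_e\wedge dr& r\,v\,\nu_b\\
dy_{v,b}\wedge dr&-v\,(b\,\nu_s+s\,\nu_b)\\
dy_e\wedge ds\quad\text{($e$ of type (D))}& r\sum_\mu c_\mu v_\mu\,\nu_{t_\mu}\\
dy_e\wedge dr\quad\text{($e$ of type (D))}&-\sum_\mu c_\mu v_\mu\,(t_\mu\nu_s+s\,\nu_{t_\mu})
\end{array}
$$
There is one form $\sigma_v$ for each unknown $v$ of $\hat\Sigma$. Its first sum is over the pairs $(v,b)\in\mathcal G$. Its second sum is over the summands with $v_\mu=v$ in the equations $e$ of type (D). In $\sigma_{v,b}$, the sum $\sum'$ is over the equations of the form $rv'=bv$, and $\sum''$ is over those of the form $rv=bv''$.

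The forms $\sigma$ depend only on $\Sigma$. They are non--zero and involve disjoint sets of coordinate two--forms. Hence they are a basis of a subspace, which we denote by $\mathfrak u$.

Suppose that the $u_j$ solve $\Sigma$. Then the values of each $\om^{S_g}$ are annihilated by the bivectors
\begin{equation}\label{ann}
\pa_t\wedge\pa_{t'}\qquad\text{and}\qquad\textstyle\sum_\mu\pa_{b_\mu}\wedge\pa_{t_\mu},
\end{equation}
where $t,t'$ are any of the variables $t_\mu$, and there is one sum for each equation $e$ of type (D). Indeed, the variables $t_\mu$ of $e$ occur only in $S_e$. For this tensor $S_e(\pa_{b_\mu},\,\cdot\,)=0$ and $S_e(\pa_{t_\mu},\,\cdot\,)=rc_\mu v_\mu\nu_s$. So the first bivector gives zero, and the second gives $r\nu_s$ times the left hand side of $e$.

We next add a part which does not depend on the solution. It will absorb the last sum in \eqref{H1} and make Lemma \ref{2.3} applicable. Let $\mathcal R=\mathbb Q[x,|x|^{-2}]$, and let $\mathcal S$ be the set of the following tensors:
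\begin{itemize}
\item the $S_g$, for $g$ not a final equation, formed from the standard extension of arbitrary $u_j\in r^\epsilon\mathcal R$ of degree $-3$;
\item for each final equation, the tensors $\sum_{\alpha\in\mathcal A_i}\tau_\alpha\tau_1\cdots\tau_d\,f_\alpha\,\nu_{t_\alpha}\odot\nu_s$, where the $f_\alpha\in\mathcal R$ have degree $-4-d$ and $\sum_\alpha f_\alpha=0$.
\end{itemize}
Let $\mathfrak c\subset\La^2E'^*$ be spanned by the values of all $\om^S$ with $S\in\mathcal S$. The computation above applies to these tensors, so $\mathfrak c$ is annihilated by the bivectors \eqref{ann}.

For any smooth solution $(u_j)$ on an open cone, of degree $-3$ and divisible by $r^\epsilon$, the forms $\om^{S_g}$ have values in $\mathfrak c$. To see this, note that their value at a point with $r\neq0$ depends linearly on a finite jet of the $u_j$, or of the $f_\alpha$. Any such jet is the jet of a real linear combination of the rational data used in $\mathcal S$. At points with $r=0$ the claim follows by continuity.

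Choose finitely many $S^i\in\mathcal S$ such that the values of the $\om^{S^i}$ span $\mathfrak c$, and introduce a variable $z_i$ for each of them. Let $K$ exceed the number of all variables $x,\tau,t,y_g,z_i$. Consider the $m+4$ linear forms on $B$ given by the coordinates and their sum. Call a plane $L\subset B^*$ \textit{marked} if it is spanned by two of them, say $\ell$ and $\ell'$, and put $\nu_L=\ell\,d\ell'-\ell'd\ell$. For each marked plane introduce $K$ further variables $z_{L,1},\dots,z_{L,K}$.

Let $E$ be the space with all these coordinates, and write $E=B\oplus B'$. We put
$$
H_0=\sum_iz_iS^i+\sum_{L,k}z_{L,k}^2\,|x|^{-4}\,\nu_L\otimes\nu_L .
$$
Let $\h_0$ be the span of $R^{H_0}$. It involves none of the $dy_g$, and we define
$$
\h_\Sigma=\h_0\oplus\mathfrak u\subset\La^2E^* .
$$
The space $\h_0$ is defined over $\mathbb Q$. Neither $E$ nor $\h_0$ depends on the values of the coefficients $c_\alpha$, and $c_\alpha$ occurs only in the basis vector $\sigma_{v_\alpha}$.

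\begin{lem*}
(1) We have $\mathfrak c\subset\h_0$, and $\h_\Sigma$ is annihilated by the bivectors \eqref{ann}.

\noindent
(2) Let $y$ be any of the coordinates $y_g,z_i,z_{L,k}$. Then the variables $t$ for which $dy\wedge dt$ occurs in an element of $\h_\Sigma$ all belong to one equation.

\noindent
(3) The normaliser of $\h_\Sigma$ in $O(\mathbb V)$ has a subgroup of finite index which acts on $B^*$ by scalars.
\end{lem*}
\begin{proof}
By \eqref{yS} we have $R^{H_0}(\pa_{z_i},\pa_A)=\om^{S^i}(\pa_A)$, so $\mathfrak c\subset\h_0$. The $\La^2E'^*$--components of the values of $R^{H_0}$ lie in $\mathfrak c+\La^2B^*$, and elements of $\mathfrak u$ have no such component. This proves (1). Part (2) holds since each $S_g$ and each $S^i$ involves the variables $t$ of at most one equation.

For (3), let $z=z_{L,k}$. At $z=0$ we have
$$
R^{H_0}(\pa_z,\pa_A)=2|x|^{-4}\,\nu_L(\pa_A)\;dz\wedge\nu_L .
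$$
The values of $\nu_L$ span $L$, so $dz\wedge L\subset\h_\Sigma$. Moreover, $dz$ occurs in elements of $\h_\Sigma$ only through $dz\wedge L$.

For any plane $L'\subset\mathbb V$, the space $\{v\in\mathbb V:\h_\Sigma v\subset L'\}$ has the form $Y_{L'}\oplus E^*\oplus F$ with $Y_{L'}\subset E$. If $L'$ is marked, then $Y_{L'}$ contains the $\pa_{z_{L',k}}$, so $\dim Y_{L'}\geq K$. On the other hand, if $v$ is a non--zero linear combination of the vectors $\pa_{z_{L,k}}$, for all $L$ and $k$, then $\h_\Sigma v$ contains a marked plane. So if $L'$ is not marked, then $Y_{L'}$ contains no such vector, and $\dim Y_{L'}<K$.

Hence the normaliser permutes the finitely many marked planes. A linear map which preserves each of them preserves their intersections, and thus each of the $m+4$ lines. These lines form a projective frame of $B^*$, so the map is scalar on $B^*$.
\end{proof}

\subsection{Recovering the system from the curvature}\label{2.6}
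Let $R$ be any curvature field with values in $\h_\Sigma$. Expand it modulo $\h_0$ in the basis of $\mathfrak u$ from \ref{2.5}. The coefficients are closed two--forms, annihilated by the position vector. We denote the coefficient of $\sigma_v$ by $\psi_v$ and that of $\sigma_{v,b}$ by $\psi_{v,b}$, and we put
$$
f_v=\psi_v(\pa_s,\pa_w).
$$

\begin{prop*}
(1) The components of each $\psi_{u_j}$ are locally functions of $x$ only.

\noindent
(2) The functions $f_{u_j}$ solve $\Sigma$.

\noindent
(3) If $\sum_j\lambda_jf_{u_j}=0$ for constants $\lambda_j$, then the components of $\sum_j\lambda_j\psi_{u_j}$ are locally independent of $w$.
\end{prop*}
\begin{proof}
For $g\in\mathcal G$ consider the two--forms $\Psi^g_A=R(\pa_{y_g},\pa_A,\,\cdot\,,\,\cdot\,)$. By pair symmetry, $\Psi^g_A$ is the coefficient of $dy_g\wedge d\xi^A$ in $R$. So we can read off the following from the table in \ref{2.5}.
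\begin{itemize}
\item For $g=(v,b)$ we have $\Psi^g_b=\psi_v$ and $\Psi^g_s=\psi_{v,b}$. Further, $\Psi^g_A=0$ unless $A\in\{r,s,b\}$.
\item For an equation $g$ of the form $rv'=bv$ we have $\Psi^g_b=\psi_{v,b}$ and $\Psi^g_r=-\psi_{v',b}$. All other $\Psi^g_A$ vanish.
\item For an equation $g$ of type (D) we have $\Psi^g_{t_\mu}=c_\mu\psi_{v_\mu}$. Further, $\Psi^g_A=0$ unless $A$ is $r$, $s$, or one of the $t_\mu$ of that equation.
\end{itemize}
The two Bianchi identities and the condition on the position vector give
\begin{gather}
\Psi^g_A(\pa_B,\pa_C)+\Psi^g_B(\pa_C,\pa_A)+\Psi^g_C(\pa_A,\pa_B)=0,\label{B1}\\
\pa_A\Psi^g_B-\pa_B\Psi^g_A=\pa_{y_g}R(\pa_A,\pa_B,\,\cdot\,,\,\cdot\,),\label{B2}\\
\xi^A\Psi^g_A=0.\label{B3}
\end{gather}

We first show that the $f_v$ solve $\hat\Sigma$. Applying \eqref{B1} to $g=(v,b)$ and $(A,B,C)=(b,s,w)$, we get $f_v=\psi_{v,b}(\pa_b,\pa_w)$. For an equation $rv'=bv$, identity \eqref{B3} reads as $r\psi_{v',b}=b\psi_{v,b}$. Together these give $rf_{v'}=bf_v$.

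For an equation of type (D), we sum \eqref{B2} over the pairs $(A,B)=(b_\mu,t_\mu)$. The right hand side vanishes by part (1) of Lemma \ref{2.5}, so
$$
\textstyle\sum_\mu c_\mu\,\pa_{b_\mu}\psi_{v_\mu}=0 .
$$
Thus the $f_v$ solve $\hat\Sigma$. Now (2) follows from Lemma \ref{2.4} where $r\neq0$, and by continuity everywhere.

The last display includes $\pa_\tau\psi_{u_j}=0$ for all variables $\tau$. To prove (1), it remains to consider a coordinate $A$ among $t,y_g,z_i,z_{L,k}$. There are at least two variables $\tau$, and hence at least two equations of the form $\pa_\tau u_j=0$. Each such equation $e$ has a single variable $t_e$. By parts (1) and (2) of Lemma \ref{2.5}, we can choose $e$ such that $A\neq t_e$ and $R(\pa_A,\pa_{t_e},\,\cdot\,,\,\cdot\,)=0$. Then $\Psi^e_A=0$, and \eqref{B2} with $g=e$ and $B=t_e$ gives $\pa_A\psi_{u_j}=0$.

For (3), apply \eqref{B1} to the same equations $e$ and the triple $(t_e,w,C)$. This gives $\psi_{u_j}(\pa_w,\pa_C)=0$ unless $C\in\{r,s,t_e\}$. Using two different equations, we see that only $C=r$ and $C=s$ remain. Put $\psi=\sum_j\lambda_j\psi_{u_j}$. By assumption $\psi(\pa_w,\pa_s)=0$. Since $\psi$ is annihilated by the position vector, we also get $r\,\psi(\pa_w,\pa_r)=0$. So $\pa_w$ inserts trivially into the closed form $\psi$, and hence $\mathcal L_{\pa_w}\psi=0$.
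\end{proof}

\subsection{The characterisation theorem}\label{2.7}
We can now compare solutions of $\Sigma$ with conformal structures.

\begin{thm*}
Let $\Sigma$ be a polynomial system on $S^{m-1}$, and let $\h_\Sigma\subset\La^2E^*$ be the associated abelian algebra. In any signature $(p,q)$ with $p,q\geq\dim E-1$ we have:

\noindent
(1) If $\Sigma$ has a full family of real analytic solutions on some connected open subset of $S^{m-1}$, then $\h_\Sigma$ is the holonomy algebra of a real analytic conformal manifold.

\noindent
(2) The algebra $\h_\Sigma$ is the holonomy algebra of a closed conformal manifold if and only if $\Sigma$ has a full family of smooth solutions on all of $S^{m-1}$. In that case it occurs on a product of a circle and two spheres.

\noindent
(3) If $\h_\Sigma$ occurs on a closed real analytic conformal manifold, then $\Sigma$ has a full family of real analytic solutions on $S^{m-1}$. If $\Sigma$ has a full family consisting of homogeneous polynomials of one degree, then $\h_\Sigma$ occurs on such a manifold.
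\end{thm*}
\begin{proof}
We begin with the existence statements. Take a finite full family $u^{(1)},u^{(2)},\dots$, and extend its members to functions of $a$ which are homogeneous of degree zero. For a large integer $N$ put
$$
u_j(x)=\chi\Big(\frac{|a|}{|x|}\Big)\,|x|^{-3}\sum_i\Big(\frac{r}{|x|}\Big)^{N+i}u^{(i)}_j(a).
$$
In case (1) we take $\chi=1$, and we let $O\subset B$ consist of those $x$ for which $a$ lies in the cone over the given subset. In case (2) we take $\chi(\rho)=e^{-1/\rho}$. In case (3) we take $\chi(\rho)=\rho^n$, where $n$ is the degree of the polynomials. In these two cases the $u_j$ are smooth, respectively real analytic, on $O=B\setminus\{0\}$.

The $u_j$ solve $\Sigma$, are homogeneous of degree $-3$, and are divisible by $r^N$. Distinct powers of $|x|$ are linearly independent as functions of $w$. Therefore fullness implies that the $u_j$ are linearly independent over the polynomial ring $\R[r,s]$.

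Each derivative $\pa^\beta u_j$ with respect to the variables $a$ tends to zero for $w\to\infty$, and none of them vanishes identically. For $O=B\setminus\{0\}$ this holds because a smooth homogeneous function of negative degree decays at infinity. In particular, it cannot be independent of a variable unless it is zero. In case (1), $\pa^\beta u_j$ is a finite sum of negative powers of $|x|$ with coefficients independent of $w$. The lowest power comes from the last $i$ with $u_j^{(i)}\neq0$, and its coefficient is a non--zero multiple of $r^{N+i}a^\beta u^{(i)}_j$.

It follows that all members of the standard extension are linearly independent over $\R[r,s]$. Indeed, each of them is a monomial in the variables $\tau$ times a non--zero function of $x$. The members with the trivial monomial are the $u_j$. The only other members which share a monomial are those at the end of one chain, and they are the products of one function with distinct monomials in $a/r$.

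Form $H_1$ from this standard extension as in \ref{2.5}, and put $H=H_0+H_1$ on $U=O\times B'$. The components of $H$ are homogeneous of degree zero, and $\xi^AH_{AB}=0$. We claim that the span of $R^H$ is $\h_\Sigma$.

Fix a point of $U$ with $r=0$. Since $H_0$ is real analytic, $\h_0$ is spanned by the values of finitely many derivatives of $R^{H_0}$ at this point. For large $N$, the corresponding derivatives of $R^{H_1}$ vanish. So the span of $R^H$ contains $\h_0$. The $\om^{S_g}$ have values in $\mathfrak c\subset\h_0$, so \eqref{H1} gives
$$
R^H\equiv\textstyle\sum_\sigma d\theta_\sigma\otimes\sigma\quad\text{modulo }\h_0 .
$$
It remains to show that the $d\theta_\sigma$ are linearly independent over $\R$.

Let $\theta$ be a constant linear combination of the $\theta_\sigma$ with $d\theta=0$. Since $\theta(\pa_w)=0$, the components of $\theta$ are independent of $w$. They tend to zero for $w\to\infty$, so $\theta=0$. Now expand $\theta$ in the forms $\nu_b$, and use the independence over $\R[r,s]$ three times.
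\begin{itemize}
\item The coefficient of $\nu_{t_\mu}$ has the form $(\lambda r-\lambda's)c_\mu v_\mu$. So the last two rows of the table do not occur in $\theta$.
\item For $b$ among the variables $a$ and $\tau$, the coefficient of $\nu_b$ has the form $\sum_v(\lambda_vr-\lambda'_vs)v$. So the second and third rows do not occur.
\item The coefficient of $\nu_s$ now has the form $r\sum_v\lambda_vv$. So the first row does not occur.
\end{itemize}
This proves the claim, and (1) follows from part (1) of Proposition \ref{2.2}.

To apply part (2) of that proposition we need weights. Give each variable $\tau$ weight one. Give $t_\mu$ weight $d+2-\deg_\tau v_\mu$, which is positive. Then each $S_g$ and each $S^i$ is weighted homogeneous. Its weight is positive, since it contains a variable $\tau$ or $t$. Choose $\kappa$ larger than all these weights. Give $y_g$ and $z_i$ the weights for which $y_gS_g$ and $z_iS^i$ have weight $\kappa$, and give $z_{L,k}$ weight $\kappa/2$. All weights on $B'$ then lie in $(0,\kappa)$, and $H$ has weight $\kappa$. This proves the existence statements in (2) and (3).

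Conversely, let $M$ be a closed conformal manifold with holonomy algebra $\h_\Sigma$. Suppose that $\sum_j\lambda_ju_j=0$ holds for all smooth solutions on $S^{m-1}$. We have to show that all $\lambda_j$ vanish.

The full holonomy group normalises $\h_\Sigma$. By part (3) of Lemma \ref{2.5}, we may pass to a finite covering on which it acts on $B^*$ by scalars. Apply Proposition \ref{2.1} to the universal covering, and fix a connected component of $\{x\neq0\}\subset\Q$. By part (1) of Proposition \ref{2.6} and Lemma \ref{2.3}, the components of the $\psi_{u_j}$ descend to smooth functions on all of $B\setminus\{0\}$. These are homogeneous of degree $-2$.

By part (2) of Proposition \ref{2.6}, the $f_{u_j}$ solve $\Sigma$ on every sphere on which $r,s,w$ and $|a|>0$ are constant. Hence $\sum_j\lambda_jf_{u_j}=0$. By part (3), the components of $\psi=\sum_j\lambda_j\psi_{u_j}$ are independent of $w$. They decay at infinity, so $\psi=0$.

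This holds on every component of the dense subset $\{x\neq0\}$. Consider the linear functional on $\h_\Sigma$ which sends $\sigma_{u_j}$ to $\lambda_j$ and annihilates $\h_0$ and the other forms $\sigma$. We have shown that it annihilates all values of the tractor curvature. These values span $\h_\Sigma$, so all $\lambda_j$ vanish.

If $M$ is real analytic, then so are its parallel tractors and hence the $f_{u_j}$. The same argument then applies to real analytic solutions, which completes the proof of (3).
\end{proof}

\section{Undecidability of the global problem}\label{3}

Theorem \ref{2.7} turns eigenvalue problems on spheres into holonomy problems. The eigenvalues of a polynomial in commuting rotations are the values of a polynomial at integer points, and this leads to Hilbert's tenth problem. We use the theorem of Davis, Putnam, Robinson and Matiyasevich, see \cite{Mat}, in the following form. For any recursively enumerable set $A$ of positive integers there is a polynomial $D$ with integer coefficients such that a positive integer $k$ lies in $A$ if and only if $D(k,z_1,\dots,z_n)=0$ has a solution in integers.

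By a \textit{rational pencil} in $\La^2E^*$ we mean a family of subspaces of the form $\h_k=\mathfrak k\oplus\R(\sigma+k\sigma')$, $k>0$, where $\mathfrak k$, $\sigma$ and $\sigma'$ are defined over $\mathbb Q$.

\begin{thm*}
Let $A$ be a recursively enumerable set of positive integers. Then there are rational pencils $\h_k$ and $\h'_k$ of abelian algebras with the following properties, in all signatures $(p,q)$ with $p$ and $q$ sufficiently large.

\noindent
(1) For every real $k>0$, both $\h_k$ and $\h_k'$ are holonomy algebras of real analytic conformal manifolds.

\noindent
(2) For real $k>0$, the algebra $\h_k$ is the holonomy algebra of a closed conformal manifold if and only if $k\in A$. In that case the manifold can be chosen real analytic.

\noindent
(3) For integral $k>0$, the algebra $\h'_k$ is the holonomy algebra of a closed conformal manifold if and only if $k\notin A$.
\end{thm*}
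\begin{proof}
Following the idea of Putnam \cite{Putnam}, consider the polynomial
$$
z_0-(z_0^2+1)\,D(z_0,z_1,\dots,z_n)^2 .
$$
At an integer point it equals $z_0$ if $D=0$, and it is negative otherwise. So the set of its positive values at integer points is $A$. Every integer has the form $n_1^2-n_2^2+n_3^2$. Substituting such an expression for each variable, we obtain a non--constant polynomial $P(n_1,\dots,n_l)$ with integer coefficients. It is even in each variable, and $A$ is the set of its positive values on $\Z^l$.

Let $m=2l+1$. For $j=1,\dots,l$ let $\rho_j,\vartheta_j$ be polar coordinates in the plane of $a^{2j-1}$ and $a^{2j}$, and let $L_j=\pa/\pa\vartheta_j$ be the rotation field. These fields generate an action of a torus on $S^{m-1}$. The operator
$$
\mathcal P=P(iL_1,\dots,iL_l)
$$
has integer coefficients and positive order. On the isotypical component of $n\in\Z^l$ it acts by multiplication by $P(n)$.

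Let $\Sigma_k$ be the single equation $\mathcal Pu-ku=0$. To define $\Sigma'_k$ put
$$
G=(l+1)|a|^2-a^m\textstyle\sum_{j=1}^l a^{2j-1},
$$
which is positive on the sphere. Then $\Sigma'_k$ is the system
$$
L_j(Gu_1)=0\quad(j=1,\dots,l),\qquad \mathcal Pu_2-ku_2-u_1=0 .
$$
Both are polynomial systems. In each we keep the summand with coefficient $-k$ as a separate term. By \ref{2.5}, the algebras $\h_k=\h_{\Sigma_k}$ and $\h'_k=\h_{\Sigma'_k}$ then form rational pencils.

(1) Work near a point at which the principal symbol of $\mathcal P$ is non--zero. The Cauchy--Kovalevskaya theorem gives a non--zero real analytic solution $u$ of $\Sigma_k$, and also a real analytic solution $u_2$ of $(\mathcal P-k)u_2=1/G$. The pairs $(0,u)$ and $(1/G,u_2)$ form a full family for $\Sigma'_k$. So part (1) of Theorem \ref{2.7} applies to both systems.

(2) A non--zero solution of $\Sigma_k$ on the sphere has a non--zero isotypical component. Hence $k=P(n)$ for some $n\in\Z^l$, so $k\in A$. Conversely, if $k=P(n)$, then the real part of $\prod_j(a^{2j-1}+ia^{2j})^{|n_j|}$ is a non--zero homogeneous polynomial solution. The claim follows from parts (2) and (3) of Theorem \ref{2.7}.

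(3) On the sphere we have
$$
\frac1G=\sum_{e\geq0}(l+1)^{-e-1}\Big(a^m\sum_j\rho_j\cos\vartheta_j\Big)^e .
$$
So every Fourier coefficient of $1/G$ is positive where $a^m$ and all $\rho_j$ are positive. The isotypical components of $1/G$ are real analytic, so each of them is non--zero on a dense subset of the sphere.

The first equations of $\Sigma'_k$ say that $u_1=c/G$ for a torus invariant function $c$. If $k=P(n)$, the last equation forces the $n$th isotypical component of $u_1$ to vanish. Then $c=0$. So $u_1=0$ for all global solutions, and there is no full family.

If $k$ is a positive integer outside $A$, then $|P(n)-k|\geq1$ for all $n$. Thus $\mathcal P-k$ has a bounded inverse on $L^2(S^{m-1})$. This inverse commutes with the Laplacian, so it preserves smooth functions. Hence $u_1=1/G$ and $u_2=(\mathcal P-k)^{-1}u_1$ form a smooth solution. These two functions are linearly independent, since $P$ is not constant and all isotypical components of $u_1$ are non--zero. The claim follows from part (2) of Theorem \ref{2.7}.
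\end{proof}

To speak of algorithms, we specify a subalgebra of $\so(p+1,q+1)$ by a basis of matrices with rational entries.

\begin{cor*}
There is an integer $n_0$ such that the following holds in each fixed signature $(p,q)$ with $p,q\geq n_0$.

\noindent
(1) No algorithm decides whether a given subalgebra is the holonomy algebra of a closed conformal manifold. The same is true for closed real analytic conformal manifolds.

\noindent
(2) Neither the subalgebras which are holonomy algebras of closed conformal manifolds, nor those which are not, form a recursively enumerable set.

\noindent
(3) Some subalgebra is the holonomy algebra of a closed smooth conformal manifold and of an open real analytic one, but of no closed real analytic one.

Statements (1) and (2) already hold within a computable sequence of abelian algebras, each of which is the holonomy algebra of a real analytic conformal manifold.
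\end{cor*}
\begin{proof}
Apply the Theorem to a recursively enumerable set $A$ whose complement is not recursively enumerable. The sequence $\h_k$ proves (1). It also shows that the algebras which do not occur on closed manifolds cannot be enumerated. The sequence $\h'_k$ shows the same for those which do occur.

For (3), take $m=2$, let $L=\pa/\pa\vartheta$ be the rotation field, and consider the polynomial system
$$
(a^2)^3\,Lu-2a^1|a|^2u=0 .
$$
On the circle this reads as $\sin^3\!\vartheta\;u'=2\cos\vartheta\;u$. On each open half circle where $\sin\vartheta\neq0$, its solutions are the multiples of $\exp(-1/\sin^2\vartheta)$. So there are non--zero local real analytic solutions and non--zero global smooth solutions, but no non--zero global real analytic ones. Now apply Theorem \ref{2.7}.
\end{proof}

\subsection*{Remarks}
(1) All algebras in the Theorem occur locally. They therefore satisfy the Berger criterion of \cite{Hammerl}, as well as any other condition which is necessary for local realisability. By part (2) of the Corollary, these conditions cannot be completed by any recursively enumerable collection of checkable global obstructions. Likewise, no recursively enumerable collection of examples exhausts the rational algebras which occur on closed manifolds.

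\noindent
(2) Take for $A$ the set of G\"odel numbers of the theorems of ZFC, and for $k$ the number of the statement $0=1$. Then $\h_k$ is the conformal holonomy algebra of a closed manifold if and only if ZFC is inconsistent.

\noindent
(3) We have not tried to make $n_0$ small. The construction needs a totally isotropic space $E^*$ of large dimension, so it cannot work in Lorentzian signature. It also does not preserve a complex structure on the standard tractors. The corresponding question for unitary holonomy, and thus by \cite{CG} for closed manifolds which are locally Fefferman spaces, is left open.

\end{document}
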